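\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\scol}{\mathrm{scol}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Bounding generalized coloring numbers of Koebe orderings\\ using concentric circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Koebe ordering} lists the vertices of a planar graph from the largest disc of a coin model to the smallest. Nederlof, Pilipczuk, and W\k{e}grzycki proved that all such orderings have $d$-admissibility $\Oh(d/\ln d)$ and weak $d$-coloring number $\Oh(d^4\ln d)$. We give simpler proofs of both bounds by looking at the discs that meet concentric circles. The admissibility bound follows from a direct count, which needs only the areas of a disc and of a ring. For the weak $d$-coloring number the simpler argument gives $\Oh(d^4)$, and we show that this is tight.
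\end{abstract}

\section{Introduction}

A graph has small \emph{degeneracy} if its vertices can be ordered so that each has few earlier neighbors. Replacing edges by paths of length at most $d$ leads to the \emph{generalized coloring numbers}: the strong and weak $d$-coloring numbers of Kierstead and Yang~\cite{KY}, and the $d$-admissibility of Dvo\v{r}\'ak~\cite{Dvorak}. These parameters are basic tools in the theory of sparse graphs, and the survey~\cite{Siebertz} describes many of their uses.

For planar graphs, van den Heuvel et al.~\cite{HOQRS} bounded the strong $d$-coloring number by $\Oh(d)$, which is tight, and the weak $d$-coloring number by $\Oh(d^3)$. Joret and Micek~\cite{JM} showed that the latter can be $\Omega(d^2\ln d)$. Admissibility was settled by Nederlof, Pilipczuk, and W\k{e}grzycki~\cite{NPW}. Following work on geometric intersection graphs~\cite{DMN,DPUY}, they represented the graph by touching discs and sorted the discs by size. Their main theorem says that every resulting \emph{Koebe ordering} has $d$-admissibility $\Oh(d/\ln d)$. By a construction of Dvo\v{r}\'ak and Siebertz~\cite[Appendix~A]{NPW}, there are planar graphs on which no ordering does asymptotically better. Nederlof et al.\ also bounded the weak $d$-coloring number of Koebe orderings by $\Oh(d^4\ln d)$, and conjectured the bound $d^3\ln^{\Oh(1)}d$.

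\paragraph*{Our contribution.}
We give short, self-contained proofs that all Koebe orderings $\preceq$ of a planar graph $G$ satisfy
\begin{enumerate}[(1),nosep]
\item $\adm_d(G,\preceq)\leq \Oh(d/\ln d)$, and
\item $\wcol_d(G,\preceq)\leq \Oh(d^4)$.
\end{enumerate}

The only earlier proof of (1) that we know is the one in~\cite{NPW}. It introduces a measure with density $1/\|x\|^2$, estimates the measure of a disc, and bounds the measure of each path from below in terms of partial sums of its radii. This leaves an analytic inequality, which is proved, following a suggestion of Bringmann, by a case distinction, a comparison with an integral, and the AM--QM inequality. We need none of these steps, because we count across the paths instead of estimating along each of them. Given $k$ paths, we find $\Omega(k\ln k)$ concentric circles, each meeting $k/3$ discs of the paths that are too small to reach the next circle. The paths have at most $kd$ discs besides their common start, so $k\ln k\leq\Oh(d)$.

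Separating the discs on a circle into large and small ones, and counting the large ones by the area of a ring, is a device from Har-Peled's proof of the planar separator theorem~\cite[Lemma~2.2]{HarPeled}. He attributes the ring argument to discussions with de Berg. What we add is to apply it to a geometric progression of circles, with a threshold for smallness proportional to the radius of the circle. This progression plays the role that the density has in~\cite{NPW}.

For weak coloring numbers, the proof in~\cite{NPW} refines the method of Dvo\v{r}\'ak et al.~\cite{DPUY}. It sorts the discs into buckets by radius and counts the reachable buckets with two nested greedy sequences, using eight lemmas in total. We keep its geometric idea, that two large discs close to a point leave only a narrow corridor~\cite[Lemma~4.5]{NPW}. We replace the greedy sequences and their inductions by choosing a farthest-reaching path and, for each of its vertices, a farthest-reaching path that avoids this vertex. Two lemmas then suffice, and the logarithm disappears. Finally, an example shows that (2) is tight, so the conjecture mentioned above is false.

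\section{Preliminaries}

Graphs are finite and simple, and the length of a path is its number of edges.

\paragraph*{Generalized coloring numbers.}
Let $\preceq$ be a total order on the vertices of a graph $G$. A path from $u$ to $w$ is a \emph{weak reachability path} if $w$ is its $\preceq$-smallest vertex. It is a \emph{strong reachability path} if, in addition, its internal vertices all come after $u$. If there is such a path of length at most $d$, then $w$ is \emph{weakly}, respectively \emph{strongly}, \emph{$d$-reachable} from $u$. The largest number of vertices that are weakly, respectively strongly, $d$-reachable from one vertex is denoted by $\wcol_d(G,\preceq)$, respectively $\scol_d(G,\preceq)$.

The \emph{$d$-admissibility} $\adm_d(G,\preceq)$ is the largest number of strong reachability paths, of lengths between $1$ and $d$, that start at a common vertex and are otherwise disjoint. (Allowing the path of length $0$ adds one to this number.) Its minimum over all orders is $\adm_d(G)$.

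\paragraph*{Coin models and Koebe's theorem.}
A \emph{coin model} of $G$ consists of closed discs $D(v)\subseteq\mathbb{R}^2$ of radii $r(v)>0$, one for each vertex $v$, such that no two have a common interior point and the discs of adjacent vertices touch. A \emph{Koebe ordering} is a total order for which, in some coin model, $v\preceq w$ implies $r(v)\geq r(w)$. The following theorem is needed only to know that Koebe orderings exist.

\begin{theorem}[Koebe~\cite{Koebe}]
If $G$ is planar, then $G$ admits a coin model.
\end{theorem}

We write $B_t$ for the closed disc of radius $t$ centered at the origin $\zz$, and $C_t$ for its boundary circle.

\section{Admissibility}

This section contains the whole proof of the main theorem of~\cite{NPW}.

\begin{theorem}\label{thm:adm}
For all $d\geq2$, every Koebe ordering $\preceq$ of a planar graph $G$ satisfies
\[\adm_d(G,\preceq)\leq\Oh(d/\ln d).\]
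Consequently, $\adm_d(G)\leq\Oh(d/\ln d)$ for all planar graphs $G$.
\end{theorem}

We use two standard packing bounds; compare~\cite[Lemma~1]{DPUY} and~\cite[Lemma~2.2]{HarPeled}.

\begin{claim}\label{cl:pack}
Let $t>0$ and $0<\eps\leq1/2$. In any coin model,
\begin{enumerate}[(a),nosep]
\item at most $(t+2)^2$ discs of radius at least $1$ meet $B_t$, and
\item at most $8/\eps$ discs of radius at least $\eps t$ meet $C_t$.
\end{enumerate}
\end{claim}
\begin{proof}
In (a), shrink each disc towards one of its points in $B_t$ until its radius is $1$. The shrunken discs have disjoint interiors, have area $\pi$ each, and lie in $B_{t+2}$. In (b), shrink each disc towards one of its points on $C_t$ until its radius is $\eps t$. Now the discs have area $\pi\eps^2t^2$ each and lie in the ring between $C_{t-2\eps t}$ and $C_{t+2\eps t}$, whose area is $8\pi\eps t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
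Take $k$ paths as in the definition of $d$-admissibility, with common start $u$. Let $U$ be the set of their vertices other than $u$, so $|U|\leq kd$. Normalize the coin model defining $\preceq$ so that $D(u)=B_1$. Then every path ends in a disc of radius at least $1$. We may assume that $k\geq81$, and we put
\[T=k^{1/4}\geq3\qquad\text{and}\qquad\eps=24/k<1/2.\]
For $t\in[1,T]$, let $U_t$ be the set of vertices of $U$ whose discs meet $C_t$ and have radius less than $\eps t$.

We first show that $|U_t|\geq k/3$. By Claim~\ref{cl:pack}(a), at most $(T+2)^2\leq 3T^2\leq k/3$ of the paths end in a disc that meets $B_T$. On each of the other paths, the discs following $D(u)$ form a connected set that touches $B_1$ and leaves $B_T$, so one of them meets $C_t$. As the paths share only $u$, at least $2k/3$ vertices of $U$ have discs meeting $C_t$. By Claim~\ref{cl:pack}(b), at most $8/\eps=k/3$ of these discs have radius at least $\eps t$. This leaves at least $k/3$ vertices in $U_t$.

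The disc of a vertex of $U_t$ has diameter less than $2\eps t$, so it meets no circle $C_s$ with $s\geq(1+2\eps)t$. Hence the sets $U_t$ are pairwise disjoint as $t$ runs over the powers of $1+2\eps$ in $[1,T]$. The number of these powers is at least
\[\frac{\ln T}{\ln(1+2\eps)}\geq\frac{\ln T}{2\eps}=\frac{k\ln k}{192}.\]
Therefore $kd\geq|U|\geq\frac k3\cdot\frac{k\ln k}{192}$, that is, $k\ln k\leq576d$. So either $k\leq\sqrt d$, or $\ln k>\frac12\ln d$ and $k\leq1152\,d/\ln d$.
\end{proof}

\section{Strong and weak coloring numbers}

The known bound $\scol_d(G,\preceq)\leq(2d+1)^2$ for Koebe orderings~\cite{DPUY,NPW} is an instance of Claim~\ref{cl:pack}(a). Indeed, if $D(u)=B_1$, then the disc of any vertex strongly $d$-reachable from $u$ has radius at least $1$ and meets $B_{2d-1}$. For weak reachability we prove the following strengthening of~\cite[Theorem~4.2]{NPW}.

\begin{theorem}\label{thm:wcol}
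For all $d\geq1$, every Koebe ordering $\preceq$ of a planar graph $G$ satisfies
\[\wcol_d(G,\preceq)\leq\Oh(d^4).\]
\end{theorem}

Let $W$ be the set of vertices weakly $d$-reachable from a vertex $u$. Translate the coin model defining $\preceq$ so that $\zz$ lies on the boundary of $D(u)$. Then $\zz$ is interior to no disc of the model. For each $w\in W$, fix a weak reachability path $Q_w$ from $u$ to $w$ of length at most $d$. The \emph{reach} of $Q_w$, denoted by $t_w$, is the largest norm of a point in one of its discs. There are at most $d+1$ of these discs and none is larger than $D(w)$. So, writing $m=2d+2$, we have
\begin{equation}\label{eq:reach}
D(w)\subseteq B_{t_w}\qquad\text{and}\qquad r(w)\geq t_w/m>0.
\end{equation}

Say that a pair of distinct vertices $v,v'$ \emph{covers} $w\in W$ if both $D(v)$ and $D(v')$ meet the circle $C_{t_w}$. We show that one pair covers few vertices, and then that few pairs cover almost all of $W$.

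\begin{lemma}\label{lem:one-pair}
Any pair $v,v'$ covers at most $21m^2+2$ vertices of $W$.
\end{lemma}
\begin{proof}
Assume that the pair covers some vertex. Then the radii $t$ for which both discs meet $C_t$ form an interval $[a,b]$ with $b>0$. The disc $D(v)$ has a diameter with ends $\alpha e$ and $\beta e$, where $e$ is a unit vector and $0\leq\alpha\leq a\leq b\leq\beta$.

Fix $t>0$ and let $h=a+t^2/b$. Every $x\in B_t$ with $\sca{x}{e}\geq h$ belongs to $D(v)$, because
\[\sca{x-\alpha e}{x-\beta e}=\|x\|^2+\alpha\beta-(\alpha+\beta)\sca{x}{e}\leq t^2+a\beta-\beta h\leq0.\]
Thus $D(v)$ contains a half of $B_t$, apart from a piece lying in a $2t\times h$ rectangle. So $D(v)\cap B_t$ has area at least $\pi t^2/2-2th$, and the same holds for $v'$. The two discs have disjoint interiors, so the part of $B_t$ outside them has area at most $4th$. By~\eqref{eq:reach}, the number of $w\in W\setminus\{v,v'\}$ with $t/2<t_w\leq t$ is therefore at most
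\[\frac{4th}{\pi\,(t/(2m))^2}=\frac{16m^2}{\pi}\Bigl(\frac at+\frac tb\Bigr).\]
Sum this over those $t\in\{b,b/2,b/4,\ldots\}$ that are at least $a$. This accounts for all covered vertices other than $v$ and $v'$. The terms $a/t$ and the terms $t/b$ form two geometric series, each with sum at most $2$. Hence the total is at most $64m^2/\pi\leq21m^2$.
\end{proof}

\begin{lemma}\label{lem:few-pairs}
Some set of at most $(d+1)^2$ pairs covers all but at most $m^2$ vertices of $W$.
\end{lemma}
\begin{proof}
Among the paths $Q_w$, let $P$ be one with the largest reach, say $T$. For each vertex $v$ of $P$, let $P_v$ have the largest reach among the paths $Q_w$ that avoid $v$, if there are any. Take all pairs $v,v'$ with $v$ on $P$ and $v'$ on $P_v$. There are at most $(d+1)^2$ of them.

By~\eqref{eq:reach} and a comparison of areas in $B_T$, at most $m^2$ vertices $w$ have $t_w=T$. Suppose that $t_w<T$, and let $v$ be the first vertex of $P$ whose disc is not contained in $B_{t_w}$. This disc either contains $\zz$ or touches a disc contained in $B_{t_w}$, so it meets $C_{t_w}$. Moreover, $Q_w$ avoids $v$, as all discs of $Q_w$ lie in $B_{t_w}$. Hence $P_v$ exists and has reach at least $t_w$. Its discs form a connected set containing $\zz$, so one of them, say $D(v')$, meets $C_{t_w}$. The pair $v,v'$ covers $w$.
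\end{proof}

The two lemmas give $|W|\leq(d+1)^2(21m^2+2)+m^2\leq\Oh(d^4)$, which proves Theorem~\ref{thm:wcol}.

\section{A lower bound for Koebe orderings}

Nederlof et al.~\cite[Section~5]{NPW} obtained Koebe orderings with weak $d$-coloring number $\Omega(d^3)$ by attaching grids to a chain of growing discs. We use a variant of their construction as a gadget. It fits in a half-plane tangent to its first disc, and this allows us to iterate it.

\begin{proposition}\label{prop:lb}
For every integer $n\geq2$, some tree $G$ has a Koebe ordering $\preceq$ with $\wcol_{5n}(G,\preceq)\geq n^4$.
\end{proposition}
\begin{proof}
We begin with the gadget. Place discs $S_0,\ldots,S_n$ from left to right, with centers on the horizontal axis, so that $S_i$ has diameter $n^i$, consecutive discs touch, and $\zz$ is the leftmost point of $S_0$. Let $V_i$ be the vertical strip of width $n^i$ containing $S_i$. To each $S_i$ with $i<n$ attach a \emph{comb} of discs of diameter $n^i$. It consists of a column of $2n$ discs stacked on top of $S_i$, and of a row of $n$ further discs extending to the right from each of the top $n$ discs of the column. For odd $i$, reflect the comb in the horizontal axis.

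The column of comb $i$ lies in $V_i$. Its rows lie in $V_{i+1}$, at distance more than $n^{i+1}$ from the axis, so they miss $S_{i+1}$. Consecutive combs are on opposite sides of the axis. Hence all the discs have disjoint interiors. The tangencies along the chain, the columns, and the rows define a tree rooted at $S_0$. It has depth less than $4n$ and at least $n^3$ non-root vertices, and radii never decrease from parent to child. Let $F$ be the open disc of radius $1/2$ centered at the lowest point of $S_0$. It lies inside $V_0$ and below the axis, so it meets no disc of the gadget except $S_0$. Both $F$ and the gadget lie in the closed right half-plane.

We now build a rooted tree $G$ and its coin model in $n$ rounds. We maintain a disc $Z$ of the model and a point $z$ on its boundary, such that all other discs lie in the open disc centered at $z$ with the same radius as $Z$. Initially there is only the root $u$, with $Z=D(u)$. In each round, apply a similarity that maps $Z$ to $S_0$ and $z$ to the lowest point of $S_0$. All other discs are now in $F$, so we can add the rest of the gadget. Then add one more child of $S_0$, a disc in the closed left half-plane that touches $S_0$ at $\zz$. Choose it larger than all other discs, and large enough to serve as the new $Z$ with $z=\zz$.

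In round $j$ the disc $S_0$ has depth $j-1$. So the final tree has depth less than $5n$ and at least $n^4$ vertices. Order the vertices by non-increasing radius, putting deeper vertices first in case of a tie. In this Koebe ordering every vertex precedes all its proper ancestors, so every vertex is weakly $5n$-reachable from $u$.
\end{proof}

By Theorem~\ref{thm:wcol} and Proposition~\ref{prop:lb}, the largest weak $d$-coloring number of a Koebe ordering is $\Theta(d^4)$. This refutes the conjecture in~\cite[Section~5]{NPW}. It does not affect the bounds for planar graphs under an optimal ordering.

\end{document}
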